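# A short proof of the entropy bound, compactness and finiteness theorems for rotationally symmetric self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Muhammad and Møller proved an explicit entropy bound for complete embedded rotationally symmetric self-shrinkers. We prove it, with the same constant, from the first and second variation of a single geodesic chord. We then derive their compactness and finiteness theorems using the Gauss–Bonnet formula and ordinary differential equations.

## 1. Introduction

Fix $n\ge2$. A hypersurface $\Sigma^n\subset\mathbb R^{n+1}$ is a *self-shrinker* if $H=\frac12\langle z,\nu\rangle$ at each $z\in\Sigma$. Its *entropy* is

$$\lambda(\Sigma)=\sup_{z_0,\;t_0>0}\ (4\pi t_0)^{-n/2}\int_\Sigma e^{-|z-z_0|^2/4t_0}.$$

Let $\mathcal M_n$ be the set of complete embedded self-shrinkers that are rotationally symmetric about a line through the origin. Let $\omega_{n-1}$ be the area of the unit $(n-1)$-sphere, and put

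$$\kappa_n=\min_{y>0}\frac{(y+n-1)\,e^{y/2}}{y^n}>0,\qquad E_n=\frac{2\pi\,\omega_{n-1}}{(4\pi)^{n/2}\sqrt{\kappa_n}}.$$

For example, $E_2\approx2.2476$. We prove Theorems 1.1–1.3 of [MMM].

**Theorem A.** *Every $\Sigma\in\mathcal M_n$ satisfies $1\le\lambda(\Sigma)\le E_n$.*

**Theorem B.** *$\mathcal M_n$ is compact in the $C^\infty_{\rm loc}$ topology.*

**Theorem C.** *Up to rigid motions, only finitely many members of $\mathcal M_n$ are symmetric in the hyperplane perpendicular to their axis.*

### Previous proofs

Theorem A rests on the bound $2\pi/\sqrt\kappa$ for the length of a simple closed geodesic enclosing a disc of curvature at least $\kappa$. On closed surfaces this bound is due to Toponogov [T]. The proof in [MMM] treats the disc as an Alexandrov space, applies the globalization theorem, and glues comparison triangles into convex spherical polygons.

The shortest earlier proof of the length bound that I know is that of Hang and Wang [HW, Theorem 4]. They uniformize the disc and solve Liouville's equation by sub- and supersolutions. They then embed the resulting metric in the round sphere and use the perimeter bound for convex spherical domains.

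The proof of Theorem B in [MMM] uses Angenent's doughnuts as barriers for mean curvature flow, a Hausdorff convergence argument at the axis, and the removable-singularity argument of [CM2]. The proof of Theorem C builds on work of Mramor [M].

Theorems B and C now also follow from the uniqueness of Angenent's torus, proved in recent preprints by Duan [D] for $n=2$ and by Perdomo and Wei [PW] for all $n$. For the reflection-symmetric case see also Peng [P], who credits the first proof of that case to Y. Liu. Uniqueness is a stronger statement, and its proofs require a much longer analysis of the profile equation.

### What is new

The statements are known. The contribution is a simpler proof.

* **Theorem A.** We minimize one chord–arc ratio and vary the minimizing chord. No triangle comparison, uniformization, PDE or spherical convex geometry is needed. To my knowledge this proof of Toponogov's bound is new.
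* **Theorem B.** Gauss–Bonnet replaces all the barrier arguments. We need no control of the approximating shrinkers near the axis or at infinity, and we do not use the existence of Angenent's torus.

Several ideas are borrowed. Minimizing a chord–arc ratio is Huisken's method for curve shortening flow [H]; see [Ko] and [BLZ] for versions on surfaces and on the sphere. Drugan and Nguyen [DN] used the enclosed total curvature in their construction of a torus. Producing a positive Jacobi field from two converging sheets is standard [CM2]. Our proof of Theorem C is a self-contained form of the analyticity argument of [M] and [MMM].

## 2. Setting

Take the axis of rotation to be the $x$-axis. On the half-plane $\mathbb H=\{(x,r):r>0\}$ put

$$m=n-1,\qquad f=m\log r-\frac{x^2+r^2}{4},\qquad w=e^f,\qquad g=w^2(dx^2+dr^2).$$

A curve in $\mathbb H$ generates a self-shrinker exactly when it is a geodesic of $g$ [A]. For a curve $X(s)$ parametrized by Euclidean arclength, this means

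$$X''=(\nabla f)^\perp. \tag{1}$$

Here and below $\nabla$ and $\Delta$ are Euclidean. The Gauss curvature $K$ of $g$ satisfies

$$w^2K=-\Delta f=1+\frac m{r^2}, \tag{2}$$

so $\min K=\kappa_n$. The plane, the cylinder and the sphere have profile curves

$$P=\{x=0\},\qquad C=\{r^2=2m\},\qquad S=\{x^2+r^2=2n\}.$$

We quote two results about self-shrinkers. Both are used in the same way in [MMM], and neither bounds the length or the number of closed geodesics.

**Classification** (Kleene–Møller [KM, Theorems 2 and 4]). *The profile curve of a member of $\mathcal M_n$ is $P$, $C$, $S$ or a simple closed geodesic. A properly embedded maximal geodesic of $(\mathbb H,g)$ that is not closed is $P$, $C$ or $S$.*

**Entropy of a shrinker** (Colding–Minicozzi [CM1, §7.2]). *For a complete embedded self-shrinker with polynomial volume growth, the supremum defining $\lambda$ is attained at $(z_0,t_0)=(0,1)$.*

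Consequently, if $\Sigma\in\mathcal M_n$ has a profile curve of $g$-length $L$, then

$$\lambda(\Sigma)=(4\pi)^{-n/2}\,\omega_{n-1}\,L. \tag{3}$$

## 3. The entropy bound

**Proposition 1.** *Let $\Omega$ be a compact disc in a Riemannian surface, bounded by a simple closed geodesic $\sigma$. If $K\ge\kappa>0$ on $\Omega$, then $\sigma$ has length at most $2\pi/\sqrt\kappa$.*

The surface need not be complete, so this contains [MMM, Theorem 3.1].

We first recall why shortest paths in $\Omega$, which exist by Arzelà–Ascoli, are geodesics. A small strongly convex ball centred on $\sigma$ meets $\sigma$ in a diameter. The minimizing segment between two points of $\Omega$ in this ball cannot leave $\Omega$, since it would then meet the diameter twice. So the length distance $d$ of $\Omega$ agrees locally with the ambient distance, and shortest paths are geodesics.

A geodesic tangent to $\sigma$ runs along $\sigma$. Hence a shortest path between boundary points is either a boundary arc or a *chord*: a geodesic meeting $\sigma$ only at its endpoints, and transversally there. A small smooth variation of a chord with endpoints on $\sigma$ stays in $\Omega$.

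*Proof of Proposition 1.* Suppose the bound fails. Rescale so that $\sigma$ has length $2\pi$. Then $K>1$ on $\Omega$. Parametrize $\sigma$ by arclength with $\Omega$ on its left, and define

$$Z(\theta,a)=\frac{\sin\big(\tfrac12\,d(\sigma(\theta-a),\sigma(\theta+a))\big)}{\sin a},\qquad \theta\in\mathbb R/2\pi\mathbb Z,\quad 0<a<\pi .$$

**The minimum is attained by a chord.** Since $\frac12 d\le\min(a,\pi-a)\le\frac\pi2$, we have $0<Z\le1$. Moreover $Z=1$ exactly when a boundary arc is a shortest path. This is the case for $a$ near $0$ or $\pi$, uniformly in $\theta$.

However, the arc $\sigma|_{[0,\pi]}$ is not shortest. Pushing $\sigma(t)$ into $\Omega$ with normal speed $\sin t$ gives first variation zero and second variation $\int_0^\pi(\cos^2t-K\sin^2t)\,dt<0$.

So $Z$ attains a minimum $c<1$ at some $(\theta,a)$. A shortest path from $\sigma(\theta-a)$ to $\sigma(\theta+a)$ is then a unit-speed chord $\gamma:[-b,b]\to\Omega$ with

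$$0<b<\tfrac\pi2,\qquad \sin b=c\sin a .$$

Let $T$ and $N$ be its unit tangent and left unit normal.

**First variation: slide both endpoints forward.** This keeps $a$ fixed, so it cannot shorten $\gamma$. By the first variation formula, $\sigma'$ has the same $T$-component at both endpoints. Since $\gamma$ enters $\Omega$ at one end and leaves at the other, there is $\alpha\in(0,\pi)$ with

$$\sigma'(\theta\pm a)=\cos\alpha\;T\pm\sin\alpha\;N .$$

**Second variation: slide the endpoints in opposite directions.** Along $\gamma$ put

$$V(t)=\frac tb\,\cos\alpha\;T+\frac{\cos t}{\cos b}\,\sin\alpha\;N .$$

Then $V(\pm b)=\pm\sigma'(\theta\pm a)$. Because $\sigma$ is a geodesic, the path $t\mapsto\exp_{\gamma(t)}(\varepsilon V(t))$ joins $\sigma(\theta-a-\varepsilon)$ to $\sigma(\theta+a+\varepsilon)$. Call its length $2\beta(\varepsilon)$. For small $|\varepsilon|$ the path lies in $\Omega$ and $\beta<\frac\pi2$, so the definition of $c$ gives

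$$\sin\beta(\varepsilon)-c\sin(a+\varepsilon)\ge0,\quad\text{with equality at }\varepsilon=0. \tag{4}$$

The first variation formula gives $\beta'(0)=\cos\alpha$. The second variation formula has no boundary term, since the endpoints move along geodesics. As $K>1$, it gives

$$\beta''(0)=\frac{\sin^2\alpha}{2\cos^2b}\int_{-b}^{b}(\sin^2t-K\cos^2t)\,dt<-\sin^2\alpha\,\tan b .$$

The second derivative of the left side of (4) at $\varepsilon=0$ is therefore

$$\beta''(0)\cos b-\cos^2\alpha\,\sin b+c\sin a\;<\;-\sin b+c\sin a=0 .$$

This contradicts (4). ∎

*Proof of Theorem A.* Taking $z_0\in\Sigma$ and letting $t_0\to0$ gives $\lambda\ge1$. By (3), the upper bound says that the profile curve has length

$$L\le\Lambda:=2\pi/\sqrt{\kappa_n}.$$

For a simple closed geodesic this is Proposition 1.

It remains to check the three explicit curves. Measure Euclidean arclength $s$ from $p=(0,\sqrt{2m})$ on $P$ and $C$, and from $p=(0,\sqrt{2n})$ on $S$. The restriction of $f$ to the curve satisfies $f'(0)=0$ and

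$$f''=-\frac12-\frac m{r^2}\ \text{ on }P,\qquad f''=-\frac12\ \text{ on }C,\qquad f''=-\frac m{r^2}\ \text{ on }S. \tag{5}$$

In each case $f''\le-\frac14$, so $L\le w(p)\int_{\mathbb R}e^{-s^2/8}ds=\sqrt{8\pi}\,w(p)$. By (2), $\kappa_n\le K(p)\le\frac32w(p)^{-2}$. Hence $\kappa_nL^2\le12\pi<4\pi^2$. ∎

## 4. Compactness

**Lemma 2.** *On none of $P$, $C$, $S$ does the Jacobi equation $\ddot J+KJ=0$ have a positive solution. Dots denote derivatives in $g$-arclength.*

*Proof.* Suppose $J=wu>0$ is a solution, and let primes denote derivatives in Euclidean arclength $s$. Then $\dot J=u'+f'u$, and (2) turns the Jacobi equation into

$$(wu')'=-(f''-\Delta f)\,wu .$$

By (2) and (5), $f''-\Delta f$ equals $\frac12$ on $P$ and $1$ on $C$ and $S$. So $u$ is a strictly concave function of $\tau=\int ds/w$.

At each end of the curve, either $|s|\to\infty$ with $w$ bounded, or $r\to0$ with $w\le r$. Thus $\tau$ ranges over all of $\mathbb R$. But no strictly concave function on $\mathbb R$ is positive. ∎

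**Proposition 3.** *Every sequence $\sigma_k$ of simple closed geodesics of $(\mathbb H,g)$ has a subsequence converging smoothly, with multiplicity one, to a simple closed geodesic.*

*Proof.* Call a maximal geodesic $\Gamma$ a *limit* if one of its unit tangent vectors is a subsequential limit of unit tangent vectors of the $\sigma_k$. By continuous dependence on initial data, that subsequence, suitably parametrized by $g$-arclength, converges smoothly to $\Gamma$ on compact parameter intervals.

**Step 1: limits exist.** At the point $X=(x,r)$ of $\sigma_k$ closest to $q=(0,1)$ in the Euclidean metric, (1) gives

$$0\le\tfrac12\big(|X-q|^2\big)''=1+(X-q)\cdot\nabla f=1-\frac{x^2}2+(r-1)\Big(\frac mr-\frac r2\Big).$$

The right side tends to $-\infty$ as $r\to0$ or $|X|\to\infty$. So all the $\sigma_k$ meet a fixed compact subset of $\mathbb H$, and a limit exists.

**Step 2: each limit is $P$, $C$, $S$ or simple closed.** Transverse crossings persist under small perturbations, so a limit $\Gamma$ has no transverse self-crossing. Being a geodesic, it is injective or simple closed.

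By Theorem A and (3), we may assume that the lengths of the $\sigma_k$ tend to some $L\in(0,\Lambda]$. If the parameter interval of $\Gamma$ is longer than $L$, then $\Gamma(t+L)=\Gamma(t)$ on an open interval, so $\Gamma$ is closed. A non-closed limit thus has finite length. Being maximal, it leaves every compact set at both ends. It is therefore properly embedded, and the classification applies.

If some limit $\Gamma$ is closed, we are done. Indeed, along a subsequence the whole of $\sigma_k$ then lies in a thin annulus about $\Gamma$ and projects onto $\Gamma$ as a covering. The sheets are ordered by height and $\sigma_k$ is connected, so there is only one.

Assume from now on that no limit is closed, and pass to a subsequence converging to some $\Gamma\in\{P,C,S\}$. These three curves cross one another transversally and the $\sigma_k$ are simple, so $\Gamma$ is now the only limit.

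**Step 3: Gauss–Bonnet forces a second sheet.** Let $\eta$ be a short geodesic segment crossing $\Gamma$ orthogonally at $\Gamma(0)$. By (2),

$$K\,dA_g=\Big(1+\frac m{r^2}\Big)\,dx\,dr ,$$

so both components of $\mathbb H\setminus\Gamma$ have infinite total curvature. In each component choose a compact connected set that contains an endpoint of $\eta$ and has total curvature greater than $2\pi$.

For large $k$ the curve $\sigma_k$ misses both sets, because $\Gamma$ is the only limit. By Gauss–Bonnet, the disc bounded by $\sigma_k$ has total curvature exactly $2\pi$. So both sets, and in particular both endpoints of $\eta$, lie outside this disc.

Since $\sigma_k$ crosses $\eta$ transversally near $\Gamma(0)$, it must meet $\eta$ at a second point. Again because $\Gamma$ is the only limit, both points tend to $\Gamma(0)$, and the tangent lines there tend to that of $\Gamma$.

**Step 4: two sheets give a positive Jacobi field.** Use Fermi coordinates $(t,y)$ along $\Gamma$. The arcs of $\sigma_k$ through these two points are graphs $y_k^\pm(t)$ over intervals exhausting the domain of $\Gamma$. They tend to zero locally smoothly, and $y_k^+(0)>y_k^-(0)$. They never meet: as $\sigma_k$ is simple, they would be tangent at a common point, and hence equal.

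Thus $h_k=y_k^+-y_k^-$ is positive. Subtracting the two geodesic equations gives a linear equation

$$\ddot h_k=A_kh_k+B_k\dot h_k ,$$

where $A_k\to-K$ and $B_k\to0$ locally uniformly, since the linearized geodesic equation is the Jacobi equation. Divide $h_k$ by $|(h_k(0),\dot h_k(0))|$. A subsequence then converges to a nonzero solution $J\ge0$ of $\ddot J+KJ=0$ on all of $\Gamma$. Any zero of $J$ would be a double zero, so $J>0$. This contradicts Lemma 2. ∎

*Proof of Theorem B.* Since $SO(n+1)$ is compact, it suffices to consider a sequence with a common axis. By the classification, either one of the profile curves $P$, $C$, $S$ occurs infinitely often, or Proposition 3 applies. ∎

## 5. Finiteness

*Proof of Theorem C.* By the classification, it suffices to count simple closed geodesics invariant under $x\mapsto-x$. Such a curve meets $P$, and at every intersection its tangent line is invariant under the reflection. It cannot be tangent to the geodesic $P$, so every intersection is orthogonal.

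Let $\gamma_R$ be the geodesic leaving $(0,R)$ in the direction $\partial_x$. It is symmetric, by uniqueness for the geodesic equation. We must show that

$$\mathcal R=\{R>0:\gamma_R\text{ is simple and closed}\}$$

is finite. By Proposition 3, $\mathcal R$ is compact.

Fix $R_0\in\mathcal R$. The first return of $\gamma_{R_0}$ to $P$ is orthogonal. So for $R$ near $R_0$, the geodesic $\gamma_R$ also returns to $P$ transversally, after tracing an embedded arc in $\{x>0\}$. Let $\varphi(R)$ be its slope $dr/dx$ at this return. Since $g$ is real analytic, so is $\varphi$, by the analytic implicit function theorem.

For such $R$, we have $R\in\mathcal R$ if and only if $\varphi(R)=0$. One direction is the orthogonality just noted. For the other, if $\varphi(R)=0$, the arc and its mirror image form a simple closed geodesic.

By analyticity, every point of $\mathcal R$ is therefore either isolated or interior. The non-isolated points form a compact open subset of $(0,\infty)$, which must be empty. So $\mathcal R$ is compact and discrete, hence finite. ∎
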